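\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\tEX}{\widetilde{\mathbb{E}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Spectral Sparsification of Hypergraphs by Greedy Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Krauthgamer, Tardos and Yoshida [STOC'21] proved that a hypergraph with $n$ vertices and hyperedges of size at most $r$ has an efficiently computable $\epsilon$-spectral sparsifier with $nr(\epsilon^{-1}\log n)^{O(1)}$ hyperedges. Their proof goes through expander decomposition and contraction. Later proofs rely on a compression theorem for inner products or on chaining theorems for subgaussian processes.

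We give a short, self-contained proof, with the explicit bound $O(nr\epsilon^{-4}\log n)$. The algorithm inverts one graph Laplacian and samples once. The analysis consists of a greedy rounding procedure, a telescoping sum and the scalar Chernoff bound. With a different Laplacian, the same analysis gives sparsifiers of size $O(n\epsilon^{-4}\log n)$.
\end{abstract}

\section{Introduction}

A sparsifier is a small reweighted part of a large network that can stand in for the whole in later computations. The usual way to find one is to sample edges at random. The difficulty is then to show that a single sample is accurate for infinitely many test vectors at once. This paper gives an elementary way to do so for hypergraphs.

\paragraph{Graphs.}
Spectral sparsifiers of graphs, introduced by Spielman and Teng~\cite{ST11}, preserve the Laplacian quadratic form up to a factor $1\pm\epsilon$. Spielman and Srivastava~\cite{SS11} showed that $O(n\epsilon^{-2}\log n)$ samples suffice if edges are drawn in proportion to weight times effective resistance. Since the form is given by a matrix, a matrix concentration inequality takes care of all test vectors together.

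\paragraph{Hypergraphs.}
Let $G=(V,E,w)$ be a hypergraph with $n$ vertices, $m$ hyperedges and non-negative weights. The \emph{energy} of $x\in\RR^V$ is
\[
  Q(x)=\sum_{e\in E}w_e\max_{u,v\in e}(x_u-x_v)^2 .
\]
Following Soma and Yoshida~\cite{SY19}, a reweighted subhypergraph $\widetilde G$ with energy $\widetilde Q$ is an \emph{$\epsilon$-spectral sparsifier} of $G$ if
\[
  (1-\epsilon)Q(x)\le\widetilde Q(x)\le(1+\epsilon)Q(x)\qquad\text{for all }x\in\RR^V .
\]
Because of the maximum, $Q$ is not a quadratic form, and matrix concentration does not apply to it directly.

\subsection{Results}

\paragraph{Sparsifiers of size nearly $nr$.}
The main theorem of Kapralov, Krauthgamer, Tardos and Yoshida~\cite[Theorem~1.1]{KKTY21a} gives, for $1/n\le\epsilon\le1/2$, a sparsifier with $nr(\epsilon^{-1}\log n)^{O(1)}$ hyperedges, in time $O(mr^2)+n^{O(1)}$ and with probability $1-o(1)$. We prove it in the following slightly stronger form.

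\begin{theorem}\label{thm:main}
Let $G$ be a weighted hypergraph whose hyperedges have size at most $r$, and let $1/n\le\epsilon\le1/2$. There is a randomized algorithm that runs in time $O(mr)+n^{O(1)}$ and outputs a reweighted subhypergraph with $O(nr\epsilon^{-4}\log n)$ hyperedges. With probability at least $1-3/n^2$, the output is an $\epsilon$-spectral sparsifier of $G$.
\end{theorem}

Running time counts arithmetic operations, and the weights are unrestricted. Beyond basic linear algebra and probability, the proof uses no outside result.

\paragraph{Sparsifiers of size nearly $n$.}
The simplicity of the analysis does not come from the spare factor $r$. That factor enters only through the choice of an auxiliary graph, and a known better choice removes it.

\begin{theorem}\label{thm:rank-free}
For every $0<\epsilon\le1/2$, every weighted hypergraph has an $\epsilon$-spectral sparsifier with $O(n\epsilon^{-4}\log n)$ hyperedges.
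\end{theorem}

\begin{table}[t]
\centering
\caption{Sizes of spectral hypergraph sparsifiers, and the tools behind them}
\smallskip
\begin{tabular}{lll}
\toprule
size & main tools & reference\\
\midrule
$\widetilde O(n^3\epsilon^{-2})$ & union bound over vertex orderings & \cite{SY19}\\
$O(nr^3\epsilon^{-2}\log n)$ & generic chaining, matrix concentration & \cite{BST19}\\
$nr(\epsilon^{-1}\log n)^{O(1)}$ & expander decomposition, contraction & \cite{KKTY21a}\\
$O(n\epsilon^{-4}\log^3n)$ & inner-product compression, balanced weights & \cite{KKTY21b}\\
$O(n\epsilon^{-2}\log n\log r)$ & generic chaining, balanced weights & \cite{Lee23,JLS23}\\
$O(nr\epsilon^{-4}\log n)$ & greedy rounding & Theorem~\ref{thm:main}\\
$O(n\epsilon^{-4}\log n)$ & greedy rounding, balanced weights & Theorem~\ref{thm:rank-free}\\
\bottomrule
\end{tabular}
\label{tab:results}
\end{table}

\subsection{Related Work}

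Table~\ref{tab:results} lists earlier bounds. The closest proof to ours is in a second paper of Kapralov, Krauthgamer, Tardos and Yoshida~\cite{KKTY21b}. It samples by effective resistances in an auxiliary graph, rounds $x$ at several scales, and applies Chernoff and union bounds at each scale. We keep this outline. There, the rounding comes from a theorem of Alon and Klartag~\cite{AK17}, and the hyperedges are partitioned into classes that depend on $x$, with a leftover class. Here, the rounding is a greedy loop and one identity replaces the partition.

The shortest earlier proofs that we know are the warm-up arguments of Lee~\cite{Lee23} and of Jambulapati, Liu and Sidford~\cite{JLS23}. Each needs symmetrization, a covering estimate for the Euclidean ball, and a chaining theorem of Talagrand or Dudley. A recent preprint of Liu and Zhang~\cite{LZ26} follows the same route and states the bound $O(n\epsilon^{-2}\log n)$.\footnote{We could not verify its Lemma~7, which bounds the chaining functional $\gamma_2$ of the Euclidean ball, in the seminorm $\max_{u\in U}|\langle u,\cdot\rangle|$, by $O(\sqrt{\log 2|U|})$ for any finite set $U$ of unit vectors. For the standard basis of $\RR^d$, vectors with $\ell=\Theta(\log d)$ blocks, the $i$-th containing $2^i$ entries equal to $(2^i\ell)^{-1/2}$, appear to force $\gamma_2=\Omega(\log d)$. Nothing here depends on that preprint.} The use of stars to represent hyperedges comes from~\cite{KKTY21b,JLS23}. The proof of Lemma~\ref{lem:balanced} is Lee's determinant argument, which simplifies a construction in~\cite{KKTY21b}.

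The steps of our analysis also have precedents outside hypergraphs. The greedy step is the perceptron argument~\cite{Nov62}, which Zhang~\cite{Zha02} used to bound covering numbers. Treating each order of magnitude with its own net goes back at least to Bourgain, Lindenstrauss and Milman~\cite{BLM89}, and Haviv and Regev~\cite{HR16} used it to avoid Gaussian processes for subsampled Fourier matrices. In work on discretizing $L_p$ norms, Dai and Kosov use the same slicing function $\varphi$ together with greedy rounding~\cite[Sections~3 and~4]{DK26b}. They also prove a doubling inequality~\cite[Lemma~3.1]{DK26a} that is a close relative of Claim~\ref{claim:round}. Our contribution is to show that these elementary devices suffice for the hypergraph energy, and to combine them into a short proof.

\subsection{Discussion}

The price of the short proof is the factor $\epsilon^{-4}$, which matches \cite{KKTY21a,KKTY21b} but is worse than the $\epsilon^{-2}$ obtained by chaining. One factor $\epsilon^{-2}$ pays for the accuracy of the rounding and the other for the Chernoff bound. It would be interesting to avoid paying twice with an equally short argument. The lower bounds and the directed sparsifiers of~\cite{KKTY21a} are separate results, which we do not revisit.

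\section{Preliminaries}

\subsection{Hypergraphs}

Repeating a vertex inside a hyperedge does not affect the energy. Neither does a hyperedge of weight zero or with only one distinct vertex. After a linear-time clean-up, we may therefore assume that $E\ne\emptyset$ and that every hyperedge is a set with $2\le|e|\le r\le n$ and $w_e>0$. Parallel hyperedges are allowed.

\subsection{Effective Resistance}

Write $\chi_{uv}=1_u-1_v\in\RR^V$. Let $L$ be the Laplacian of a weighted graph on $V$, and let $L^+$ be its pseudoinverse. Throughout,
\[
  \langle x,y\rangle=x^\top Ly \qquad\text{and}\qquad \|x\|^2=x^\top Lx .
\]
This form is positive semidefinite, so it satisfies the Cauchy--Schwarz inequality. If $u$ and $v$ lie in the same connected component, then $\chi_{uv}$ is in the range of $L$. Hence $b_{uv}=L^+\chi_{uv}$ satisfies
\begin{equation}\label{eq:potential}
  \langle b_{uv},x\rangle=x_u-x_v\qquad\text{for all }x\in\RR^V .
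\end{equation}
The \emph{effective resistance} between $u$ and $v$ is $R(u,v)=\|b_{uv}\|^2=\chi_{uv}^\top L^+\chi_{uv}$. It is positive when $u\neq v$.

\begin{definition}\label{def:reference}
A \emph{reference pair} $(L,\rho)$ for $G$ consists of the Laplacian $L$ of a weighted graph on $V$ and numbers $(\rho_e)_{e\in E}$, such that
\begin{enumerate}
\item[(i)] $x^\top Lx\le Q(x)$ for all $x\in\RR^V$;
\item[(ii)] every $e\in E$ lies within one component of the graph, and $R(u,v)\le\rho_e$ for all $u,v\in e$.
\end{enumerate}
Its \emph{cost} is $T=\sum_{e\in E}w_e\rho_e$.
\end{definition}

\section{Technical Overview}

A reference pair turns $Q(x)/T$ into the average of $f_e(x)^2$ over a random hyperedge $e$, where $f_e(x)\in[0,1]$ whenever $Q(x)=1$. We must show that a sample of about $T\log n$ hyperedges estimates all these averages at once. A single net does not suffice: small values of $f_e(x)$ call for a fine net, while large values make the Chernoff bound too weak for such a net.

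We therefore cut $f_e(x)^2$ into dyadic slices, the $j$-th of which has height $3\cdot4^{-j}$. To evaluate slice $j$, it is enough to know $2^jx$ up to a small additive error. A greedy procedure, much like binary expansion, approximates $2^jx$ by a sum of $k_j$ vectors from a fixed list of at most $n^2$. A union bound over such sums costs $O(k_j\log n)$ in the exponent, so the additive sampling error in slice $j$ is proportional to $4^{-j}k_j$. Each greedy step uses up part of $\|x\|^2\le1$, and this bounds $\sum_j4^{-j}k_j$ over all scales together. As a result, there is no smallest scale to treat separately and no loss for the number of scales.

Section~\ref{sec:sampling} carries this out. Section~\ref{sec:general} finds a reference pair of cost at most $2nr$ by replacing each hyperedge with a star.

\section{Spectral Sparsification from a Reference Pair}\label{sec:sampling}

\begin{theorem}\label{thm:sampling}
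Let $(L,\rho)$ be a reference pair for $G$ of cost $T$, and let $0<\epsilon\le1/2$. Set
\[
  \eta=\epsilon/10\qquad\text{and}\qquad N=\lceil24\,T\eta^{-4}\ln n\rceil .
\]
The hypergraph $\widetilde G$ constructed below has at most $N$ hyperedges, and is an $\epsilon$-spectral sparsifier of $G$ with probability at least $1-3/n^2$.
\end{theorem}

\subsection{Construction}

Draw hyperedges $e_1,\dots,e_N$ independently, choosing $e$ with probability $p_e=w_e\rho_e/T$. Each time $e$ is drawn, add $T/(N\rho_e)$ to its weight in $\widetilde G$, which is initially zero. The size bound is immediate.

\subsection{Correctness}

For a function $h\colon E\to\RR$, denote its true and sampled averages by
\[
  \EX h=\sum_{e\in E}p_eh(e)\qquad\text{and}\qquad\tEX h=\frac1N\sum_{i=1}^Nh(e_i).
\]
Define the seminorms $f_e(x)=\max_{u,v\in e}(x_u-x_v)/\sqrt{\rho_e}$. Averaging over $e$, we have
\begin{equation}\label{eq:averages}
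  Q(x)=T\,\EX f_e(x)^2\qquad\text{and}\qquad\widetilde Q(x)=T\,\tEX f_e(x)^2 .
\end{equation}
Let $A$ be the set of unit vectors $b_{uv}/\|b_{uv}\|$, over all ordered pairs of distinct vertices that share a hyperedge. Then $A=-A$ and $|A|\le n^2$. By~\eqref{eq:potential}, condition~(ii) and Cauchy--Schwarz,
\begin{equation}\label{eq:dominate}
  f_e(z)\le\max_{a\in A}\langle a,z\rangle\le\|z\|\qquad\text{for all }e\in E,\ z\in\RR^V .
\end{equation}
Our nets are the sets
\[
  Y_k=\{\eta(a_1+\dots+a_k) : a_1,\dots,a_k\in A\},\qquad k\ge0,
\]
where repetitions are allowed and $Y_0=\{0\}$. Note that $|Y_k|\le n^{2k}$. Finally, for $t\ge0$ let
\[
  \varphi(t)=\min(t,2)^2-\min(t,1)^2 .
\]
This function is non-decreasing, vanishes on $[0,1]$, and is at most $3$.

The proof rests on three claims. The first rounds $x$ at all scales within one budget.

\begin{claim}\label{claim:round}
If $\|x\|\le1$, then there are integers $k_j\ge0$ and vectors $y_j\in Y_{k_j}$, for $j=0,1,2,\dots$, such that
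\[
  \max_{a\in A}\langle a,2^jx-y_j\rangle\le\eta\quad\text{for all }j,
  \qquad\text{and}\qquad
  \sum_{j\ge0}4^{-j}k_j\le\frac2{\eta^2}.
\]
\end{claim}

The second recovers $t^2$ from additive approximations of the numbers $2^jt$.

\begin{claim}\label{claim:slice}
Let $t\in[0,1]$, and let $t_0,t_1,\dots\ge0$ satisfy $|t_j-2^jt|\le\eta$ for all $j$. Then
\[
  \frac{t^2}{(1+\eta)^2}\le\sum_{j\ge0}4^{-j}\varphi(t_j)\le\frac{t^2}{(1-\eta)^2}.
\]
\end{claim}

The third is the only probabilistic step. Its event does not refer to $x$.

\begin{claim}\label{claim:union}
With probability at least $1-3/n^2$, for all $k\ge0$ and all $y\in Y_k$,
\[
  \bigl|\tEX\varphi(f_e(y))-\EX\varphi(f_e(y))\bigr|\le\eta\,\EX\varphi(f_e(y))+\frac{\eta^3k}{2T}.
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Assume the event of Claim~\ref{claim:union}, and let $x\in\RR^V$. If $Q(x)=0$, then $x$ is constant on every hyperedge and $\widetilde Q(x)=0$. Otherwise scale $x$ so that $Q(x)=1$. Then $\|x\|\le1$ by condition~(i). Take $y_j$ and $k_j$ from Claim~\ref{claim:round}, and set
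\[
  g(e)=\sum_{j\ge0}4^{-j}\varphi(f_e(y_j)).
\]
By~\eqref{eq:dominate}, we have $f_e(x)\le1$ and $|f_e(y_j)-2^jf_e(x)|\le f_e(2^jx-y_j)\le\eta$. Claim~\ref{claim:slice} therefore gives
\begin{equation}\label{eq:pointwise}
  (1-\eta)^2g(e)\le f_e(x)^2\le(1+\eta)^2g(e)\qquad\text{for all }e\in E .
\end{equation}
Apply Claim~\ref{claim:union} to each $y_j$, multiply by $4^{-j}T$, and sum over $j$. This yields
\begin{equation}\label{eq:sampled}
  \bigl|T\,\tEX g-T\,\EX g\bigr|\le\eta\,T\,\EX g+\frac{\eta^3}2\sum_{j\ge0}4^{-j}k_j\le\eta\,T\,\EX g+\eta .
\end{equation}
By~\eqref{eq:averages} and~\eqref{eq:pointwise}, $T\,\EX g$ lies between $(1+\eta)^{-2}$ and $(1-\eta)^{-2}$, while $\widetilde Q(x)$ lies between $(1-\eta)^2\,T\,\tEX g$ and $(1+\eta)^2\,T\,\tEX g$. Combining this with~\eqref{eq:sampled}, and using $\eta\le1/20$,
\begin{align*}
  \widetilde Q(x)&\le(1+\eta)^2\left(\frac{1+\eta}{(1-\eta)^2}+\eta\right)\le(1-\eta)^{-6}\le1+10\eta,\\
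  \widetilde Q(x)&\ge(1-\eta)^2\left(\frac{1-\eta}{(1+\eta)^2}-\eta\right)\ge(1-\eta)^5-\eta\ge1-6\eta .
\end{align*}
Since $\epsilon=10\eta$, the theorem follows.
\end{proof}

\subsection{Proofs of Claims~\ref{claim:round}, \ref{claim:slice}, and~\ref{claim:union}}

\begin{proof}[Proof of Claim~\ref{claim:round}]
Put $y_{-1}=0$ and $k_{-1}=0$. In round $j=0,1,\dots$, start from $y=2y_{j-1}$. As long as some $a\in A$ has $\langle a,2^jx-y\rangle>\eta$, add $\eta a$ to $y$. Writing $z=2^jx-y$ just before such a step, we have
\[
  \|z-\eta a\|^2=\|z\|^2-2\eta\langle a,z\rangle+\eta^2<\|z\|^2-\eta^2 .
\]
So the round ends after some finite number $s_j$ of steps. The final value $y_j$ of $y$ satisfies the first requirement, and lies in $Y_{k_j}$ for $k_j=2k_{j-1}+s_j$.

Now follow the non-negative quantity $\|x-2^{-j}y\|^2$. It starts at $\|x\|^2\le1$, does not change between rounds, and drops by at least $4^{-j}\eta^2$ in each step of round $j$. Hence $\sum_j4^{-j}s_j\le\eta^{-2}$. Since $k_j=\sum_{i\le j}2^{j-i}s_i$,
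\[
  \sum_{j\ge0}4^{-j}k_j=\sum_{i\ge0}4^{-i}s_i\sum_{j\ge i}2^{i-j}=2\sum_{i\ge0}4^{-i}s_i\le\frac2{\eta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:slice}]
For $s\in[0,2]$, telescoping gives
\begin{equation}\label{eq:telescope}
  \sum_{j\ge0}4^{-j}\varphi(2^js)=\sum_{j\ge0}\Bigl(\min(s,2^{1-j})^2-\min(s,2^{-j})^2\Bigr)=s^2 .
\end{equation}
Applying this to $s=t/(1+\eta)$ and $s=t/(1-\eta)$, it suffices to show that
\[
  \varphi\Bigl(\frac{2^jt}{1+\eta}\Bigr)\le\varphi(t_j)\le\varphi\Bigl(\frac{2^jt}{1-\eta}\Bigr).
\]
Each inequality is trivial if the argument of its left-hand side is at most $1$. Otherwise it follows from monotonicity: if $2^jt>1+\eta$ then $t_j\ge2^jt-\eta\ge2^jt/(1+\eta)$, and if $t_j>1$ then $2^jt\ge t_j-\eta\ge(1-\eta)t_j$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:union}]
For $k=0$ both sides vanish. Fix $k\ge1$ and $y\in Y_k$. The variables $\varphi(f_{e_i}(y))$ are independent, identically distributed, and lie in $[0,3]$. By the Chernoff bound (Lemma~\ref{lem:chernoff}), the inequality fails for $y$ with probability at most
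\[
  2\exp\Bigl(-\frac{\eta^4kN}{6T}\Bigr)\le2n^{-4k}.
\]
The total failure probability is thus at most $\sum_{k\ge1}n^{2k}\cdot2n^{-4k}=2/(n^2-1)\le3/n^2$.
\end{proof}

\section{General Spectral Sparsification of Hypergraphs}\label{sec:general}

It remains to find a reference pair of small cost.

\subsection{Stars and Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:star}
A reference pair of cost at most $2nr$ can be computed in time $O(mr+n^3)$.
\end{lemma}

\begin{proof}
Choose any vertex $c_e$ in each hyperedge $e$, and let
\[
  L=\frac1r\sum_{e\in E}w_e\sum_{v\in e}\chi_{vc_e}\chi_{vc_e}^\top,
  \qquad
  \rho_e=2\sum_{v\in e}R(v,c_e).
\]
Condition~(i) holds because an inner sum contributes at most $r\max_{u,v\in e}(x_u-x_v)^2$ to the quadratic form. Each hyperedge is connected by its own star. For distinct $u,v\in e$ we have $b_{uv}=b_{uc_e}-b_{vc_e}$, so $R(u,v)\le2R(u,c_e)+2R(v,c_e)\le\rho_e$. This proves~(ii). The cost is
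\[
  T=2\sum_{e\in E}w_e\sum_{v\in e}\chi_{vc_e}^\top L^+\chi_{vc_e}=2r\tr(L^+L)=2r\rank L\le2nr .
\]
Forming $L$ takes time $O(mr+n^2)$, and computing $L^+$ by Gaussian elimination takes time $O(n^3)$. Each resistance is then read off from four entries of $L^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sampling} to the pair from Lemma~\ref{lem:star}. The output has at most $N=O(nr\epsilon^{-4}\log n)$ hyperedges. Drawing them by binary search in the prefix sums of $(p_e)$ takes time $O(m+N\log m)=O(m+N^2)$. Since $r\le n$ and $\epsilon\ge1/n$, we have $N=n^{O(1)}$, and the total time is $O(mr)+n^{O(1)}$.
\end{proof}

\subsection{Balanced Weights and Proof of Theorem~\ref{thm:rank-free}}

This subsection is not needed for Theorem~\ref{thm:main}. Theorem~\ref{thm:rank-free} is immediate from Theorem~\ref{thm:sampling} and the following known lemma, whose proof we include.

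\begin{lemma}[\cite{KKTY21b,Lee23}]\label{lem:balanced}
Every hypergraph has a reference pair of cost at most $n$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the convex hull of the matrices $\sum_ew_e\chi_{u_ev_e}\chi_{u_ev_e}^\top$, over all choices of vertices $u_e,v_e\in e$, not necessarily distinct. Let $K$ be the space of vectors that are constant on every hyperedge, and let $P$ be the orthogonal projection onto $K$ in the standard inner product. Every member of $\mathcal L$ is a Laplacian that satisfies~(i) and vanishes on $K$.

Choose $L\in\mathcal L$ maximizing $\det(L+P)$. The maximum is positive, because the Laplacian of Lemma~\ref{lem:star} belongs to $\mathcal L$ and has kernel exactly $K$. Hence $\ker L=K$, so every hyperedge lies within one component of the graph of $L$, and $(L+P)^{-1}=L^++P$. Set $\rho_e=\max_{u,v\in e}R(u,v)$, so that~(ii) holds. Let $L'\in\mathcal L$ be the matrix obtained by choosing a maximizing pair in each hyperedge. By the optimality of $L$,
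\[
  0\ge\frac{d}{ds}\Big|_{s=0}\ln\det\bigl(L+P+s(L'-L)\bigr)=\tr\bigl(L^+(L'-L)\bigr)=T-\rank L .\qedhere
\]
\end{proof}

\appendix
\section{Concentration Inequality}

We use the standard Chernoff bound with mixed multiplicative and additive error.

\begin{lemma}\label{lem:chernoff}
Let $X_1,\dots,X_N$ be independent random variables in $[0,b]$, each with mean $\nu$. For $0<\eta\le1$ and $\alpha>0$,
\[
  \mathbb P\left[\Bigl|\frac1N\sum_{i=1}^NX_i-\nu\Bigr|>\eta\nu+\alpha\right]\le2\exp\Bigl(-\frac{\eta\alpha N}{b}\Bigr).
\]
\end{lemma}

\begin{proof}
By scaling, assume $b=1$. Let $\theta=\pm\eta$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $e^{\theta X_i}\le1+(\theta+\eta^2)X_i$. So $e^{\theta(X_i-\nu)}$ has expectation at most $e^{\eta^2\nu}$. By independence and Markov's inequality, $\theta\sum_i(X_i-\nu)$ exceeds $\eta N(\eta\nu+\alpha)$ with probability at most $e^{-\eta\alpha N}$. Adding the bounds for the two signs of $\theta$ completes the proof.
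\end{proof}

\end{document}
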